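\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\TT}{TT}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Deleted joins of matroids]{Deleted joins of matroids:\\ A rank count and a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blagojevi\'c, Haase, and Ziegler disproved a conjecture of B\'ar\'any, Kalai, and Meshulam by constructing matroids of rank~$r$ with $r$ disjoint bases whose $2$-fold deleted joins have connectivity exactly $2r-3$. Their proof rests on a non-pure shelling. We give a short proof that needs no shelling: The lower bound on the connectivity comes from a rank count, and the upper bound from one explicit sphere. A sphere of the same kind refutes the conjecture for $k$-fold deleted joins for every $k\geq 2$.
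\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\label{sec:introduction}

Let $\Sigma$ be a simplicial complex and let $d\geq 1$ be an integer. The \emph{topological Tverberg number} $\TT(\Sigma,d)$ is the largest $k$ with the following property: Under every continuous map $\Sigma\to\R^d$, the images of some $k$ pairwise disjoint faces have a point in common. The simplex of dimension $(k-1)(d+1)$ has topological Tverberg number~$k$ if $k$ is a prime, by B\'ar\'any, Shlosman, and Sz\H{u}cs~\cite{BSS}, and also if $k$ is a prime power, by \"Ozaydin~\cite{Ozaydin}.

B\'ar\'any, Kalai, and Meshulam \cite[Thm.\,1]{BKM} proved that $\TT(M,d)\geq\sqrt{b}/4$ for every matroid~$M$ of rank $d+1$ with $b$ disjoint bases. They bound the connectivity of the $k$-fold deleted join $M^{*k}_\Delta$ from below and then apply Dold's theorem; see Matou\v{s}ek~\cite{Matousek} for this method. Better connectivity gives a better bound on $\TT(M,d)$, and they proposed that a number of disjoint bases independent of the rank should suffice for the best conceivable connectivity.

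\begin{conjecture}[{B\'ar\'any, Kalai, and Meshulam \cite[Conj.\,4]{BKM}}]\label{conj:bkm}
For each $k\geq1$ there is a number $n_k$ such that $M^{*k}_\Delta$ is $(kr-2)$-connected whenever $M$ is a matroid with at least $n_k$ disjoint bases and $r$ is its rank.
\end{conjecture}

Blagojevi\'c, Haase, and Ziegler showed that $n_2$ does not exist. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[{Conjecture~\ref{conj:bkm} fails for $k=2$; \cite[Thm.\,1.2]{BHZ}}]\label{thm:main}
For every integer $r\geq2$ there is a matroid $M_r$ of rank $r$ with $r$ disjoint bases whose deleted join $(M_r)^{*2}_\Delta$ has dimension $2r-1$, is $(2r-3)$-connected, and is not $(2r-2)$-connected.
\end{theorem}

The only earlier proofs we know are the two in~\cite{BHZ}. Both depend on a non-pure shelling of $(M_r)^{*2}_\Delta$, which is assembled by a case analysis from shellings of chessboard complexes and a theorem on balanced skeleta \cite[Props.\,3.6 and 3.8]{BHZ}. The homology is then found from a covering or from the $h$-triangle, and the case $r=2$ needs a separate calculation.

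We keep the matroids of~\cite{BHZ}, except that we add one element to $M_2$ so that a single argument covers all $r\geq 2$. (For the original $M_2$ see Remark~\ref{rem:r=2}.) For the connectivity we split the ground set into two parts, one for each factor of the join, and sort the faces by the vertices that they use in the wrong factor. This builds the deleted join from a matroid by attaching cones along matroids, so that only ranks have to be estimated; see Proposition~\ref{prop:criterion}. For the failure of $(2r-2)$-connectivity we write down a $(2r-2)$-sphere that contains a maximal face of the deleted join. Such a sphere cannot bound.

The idea of reserving a part of the ground set for each factor and attaching cones comes from \cite[Claim\,2]{BKM}. There the vertices are added one at a time, and the resulting bound \cite[Cor.\,3]{BKM} gives at most $(2r-5)$-connectivity of $(M_r)^{*2}_\Delta$ for $r\geq6$. Sorting faces by their ``bad'' parts is the standard link argument, as presented by Hatcher and Vogtmann \cite[Sec.\,2.1]{HV}; we prove the instance that we need. The maximal faces of dimension $2r-2$ were identified in~\cite{BHZ}. What we add is the rank criterion, the choice of the splitting, and the sphere.

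The last section contains two further results, each of which again needs only one sphere.
\begin{itemize}
\item The topological Radon theorem for $M_r$, obtained in \cite[Thm.\,1.3]{BHZ} by an index calculation, follows directly from the Borsuk--Ulam theorem; see Theorem~\ref{thm:radon}.
\item Conjecture~\ref{conj:bkm} fails for every $k\geq2$; see Proposition~\ref{prop:all-k}.
\end{itemize}

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Terminology}

All complexes are finite simplicial complexes and contain the empty face. A \emph{facet} is an inclusion-maximal face. For a non-empty finite set $\sigma$ we write $\overline{\sigma}$ for the complex of all its subsets and $\partial\sigma$ for the complex of its proper subsets.

We identify a matroid $M$ on the ground set $E$ with its complex of independent sets. For $S\subseteq E$, the \emph{restriction} $M|S$ is the matroid of all independent subsets of~$S$, and the \emph{rank} $\rk(S)$ is the largest size of such a subset. The join of two matroids is a matroid, their direct sum, and its rank is the sum of the two ranks. The link of a face $\sigma$ in a matroid of rank $n$ is a matroid of rank $n-|\sigma|$, the contraction by~$\sigma$. The complex $\partial\sigma$ is a uniform matroid of rank $|\sigma|-1$. See Oxley~\cite{Oxley} for these notions.

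The \emph{$k$-fold deleted join} $M^{*k}_\Delta$ has as its faces the tuples $(I_1,\dots,I_k)$ of pairwise disjoint independent sets. Such a tuple stands for the set of vertices $(e,j)$ with $e\in I_j$, and we call $I_j$ its $j$-th \emph{row}.

\subsection{Connectivity}

A complex is \emph{$c$-connected} if it is non-empty and its homotopy groups vanish up to degree~$c$. Thus $(-1)$-connected means non-empty. By the Hurewicz theorem, the reduced homology of a $c$-connected complex vanishes up to degree~$c$, for any coefficients. We use two textbook facts. The first is a consequence of the theorems of van Kampen, Mayer--Vietoris, and Hurewicz.

\begin{lemma}[{Gluing; see \cite[Lem.\,10.3]{Bjorner95}}]\label{lem:gluing}
Let $c\geq0$. If two subcomplexes of a complex are $c$-connected and their intersection is $(c-1)$-connected, then their union is $c$-connected.
\end{lemma}

\begin{lemma}[{see \cite[Thm.\,7.8.1]{Bjorner92}}]\label{lem:matroid}
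A matroid of rank $n\geq1$ is $(n-2)$-connected.
\end{lemma}

The second fact follows from the first by induction on the number of vertices. Indeed, if $n\geq2$ and $v$ is a vertex, then the matroid is either a cone with apex~$v$, or it arises from the deletion of~$v$, of rank~$n$, by attaching a cone along the link of~$v$, of rank $n-1$.

\section{Proof of the main result}
\label{sec:proof}

\subsection{The counterexample family $M_r$}

\begin{definition}[{compare \cite[Def.\,3.1]{BHZ}}]\label{def:Mr}
Let $r\geq2$ and $m=\max\{r,3\}$. Let $E$ be the disjoint union of the $r$ \emph{blocks}
\[
E_i=\{v_i^1,\dots,v_i^m\}\quad (i=1,\dots,r-1)\qquad\text{and}\qquad W=\{w_1,\dots,w_r\}.
\]
A subset of $E$ is independent in $M_r$ if it has at most $r$ elements and contains at most one element of each~$E_i$.
\end{definition}

This is a truncation of a direct sum of uniform matroids, and hence a matroid. It has rank~$r$, and the sets $\{v_1^j,\dots,v_{r-1}^j,w_j\}$ for $j=1,\dots,r$ are disjoint bases. Note that $W$ is a basis as well.

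\subsection{A rank criterion for the connectivity of deleted joins}

\begin{proposition}\label{prop:criterion}
Let $M$ be a matroid on $E=P\sqcup Q$ and let $n\geq2$ be an integer. Assume that for all independent sets $A\subseteq Q$ and $B\subseteq P$ the sets
\[
P'=(P\setminus B)\cup A\qquad\text{and}\qquad Q'=(Q\setminus A)\cup B
\]
satisfy $\rk(P')+\rk(Q')\geq n$. Then $M^{*2}_\Delta$ is $(n-2)$-connected.
\end{proposition}

\begin{proof}
Call $(I\cap Q,\,J\cap P)$ the \emph{bad part} of the face $(I,J)$ of $M^{*2}_\Delta$. List all bad parts as $\sigma_0=\emptyset,\sigma_1,\dots,\sigma_t$ in order of non-decreasing size. The faces whose bad part is one of $\sigma_0,\dots,\sigma_j$ form a subcomplex~$X_j$, and $X_t=M^{*2}_\Delta$. We show by induction that every $X_j$ is $(n-2)$-connected. The complex $X_0=(M|P)*(M|Q)$ is a matroid of rank at least~$n$ (take $A=B=\emptyset$), so Lemma~\ref{lem:matroid} applies to it.

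Let $j\geq1$ and $\sigma=\sigma_j=(A,B)$. Since $P'$ and $Q'$ are disjoint, the faces with bad part $\sigma$ are precisely the pairs $(I,J)$ of independent sets with $A\subseteq I\subseteq P'$ and $B\subseteq J\subseteq Q'$. In other words, they are the faces of the matroid $(M|P')*(M|Q')$ that contain~$\sigma$. Let $L$ be the link of $\sigma$ in this matroid; it is a matroid of rank at least $n-|\sigma|$. For $\sigma'\subseteq\sigma$ and $\tau\in L$ the face $\sigma'\cup\tau$ has bad part~$\sigma'$. Therefore
\[
X_j=X_{j-1}\cup(\overline{\sigma}*L)\qquad\text{and}\qquad X_{j-1}\cap(\overline{\sigma}*L)=\partial\sigma*L.
\]
Here $\overline{\sigma}*L$ is a cone, and $\partial\sigma*L$ is a matroid of rank at least $n-1$, hence $(n-3)$-connected. By Lemma~\ref{lem:gluing} the complex $X_j$ is $(n-2)$-connected.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $X=(M_r)^{*2}_\Delta$. Two disjoint bases form a face with $2r$ vertices, and no face is larger. Hence $\dim X=2r-1$.

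\smallskip
\emph{$X$ is $(2r-3)$-connected.} We apply Proposition~\ref{prop:criterion} with $n=2r-1$ and
\[
Q=W\cup\{v_1^1,\dots,v_{r-1}^1\},\qquad P=E\setminus Q.
\]
The set $Q$ has $2r-1$ elements, any $r$ of which form a basis. Let $A\subseteq Q$ and $B\subseteq P$ be independent.
\begin{itemize}
\item If $|A|=r$, then $A$ has rank $r$ and $Q\setminus A$ has rank $r-1$.
\item If $|A|<r$, then $Q\setminus A$ has rank $r$. Moreover, $P\setminus B$ has rank $r-1$, because each $E_i$ has at least two elements in $P$ and at most one in~$B$.
\end{itemize}
In both cases $\rk(P')+\rk(Q')\geq 2r-1$, as required.

\smallskip
\emph{$X$ is not $(2r-2)$-connected.} The face
\[
F=\big(\{v_1^2,\dots,v_{r-1}^2\},\,W\big)
\]
of dimension $2r-2$ is a facet of~$X$: Its second row is a basis, and its first row could only be extended by an element of~$W$, all of which are taken.

Let $C\subseteq M_r|P$ be the join of the $r-1$ zero-dimensional spheres with vertex sets $\{v_i^2,v_i^3\}$, and let $D=\partial(W\cup\{v_1^1\})\subseteq M_r|Q$. These are spheres of dimensions $r-2$ and $r-1$. With $C$ in the first row and $D$ in the second, $C*D$ is a $(2r-2)$-sphere in $X$ that contains~$F$. The sum of its facets is a cycle over $\F_2$ in which $F$ occurs. But $F$ occurs in no boundary, since it lies in no larger face of~$X$. Hence $H_{2r-2}(X;\F_2)\neq0$.
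\end{proof}

\begin{remark}\label{rem:r=2}
For $r\geq3$ our matroid $M_r$ is the one of~\cite{BHZ}. For $r=2$ that paper takes $m=2$, and the conclusion of Theorem~\ref{thm:main} can then be seen directly. The faces in which neither row equals $W$ form the join $Y$ of two complexes, each consisting of two disjoint edges. The deleted join is the union of $Y$ and two disks, each of which is the join of the edge $W$ in one row with the two points of $E_1$ in the other. Each disk is attached along its boundary, a $4$-cycle that contains one endpoint of each of the four edges and is therefore a deformation retract of~$Y$. So this $3$-dimensional deleted join is homotopy equivalent to~$S^2$.
\end{remark}

\begin{remark}
The longer route in~\cite{BHZ} also gives information beyond Theorem~\ref{thm:main}, such as the shellability of $(M_r)^{*2}_\Delta$ for $r\geq3$ and the value of its $(2r-2)$-nd Betti number. We neither use nor reprove these statements.
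\end{remark}

\section{Further results}
\label{sec:further}

\subsection{A topological Radon-type theorem for $M_r$}

For $r\geq3$ the matroid $M_r$ contains the join of $r$ three-point complexes. The following theorem is therefore a consequence of the classical non-embeddability theorem of van Kampen and Flores; see \cite[Ch.\,5]{Matousek}. We recall the argument.

\begin{theorem}[{\cite[Thm.\,1.3]{BHZ}}]\label{thm:radon}
If $r\geq3$ and $1\leq d\leq 2r-2$, then $\TT(M_r,d)\geq2$.
\end{theorem}

\begin{proof}
Choose three elements in each of the $r$ blocks. For each triple, the six edges $(\{a\},\{b\})$ with $a\neq b$ in the triple form a hexagon, on which the exchange of the rows acts antipodally. The join of these $r$ hexagons is a sphere $S^{2r-1}\subseteq(M_r)^{*2}_\Delta$ with the antipodal action. Its points have the form $tx\oplus(1-t)y$, where $0\leq t\leq1$ and $x,y$ lie in disjoint faces of~$M_r$. Given a continuous map $f\colon M_r\to\R^d$, the map
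\[
S^{2r-1}\longrightarrow\R^{d+1},\qquad tx\oplus(1-t)y\longmapsto\big(2t-1,\;tf(x)-(1-t)f(y)\big)
\]
is continuous and odd. As $d+1\leq2r-1$, it has a zero by the Borsuk--Ulam theorem. At a zero we have $t=\frac12$ and $f(x)=f(y)$.
\end{proof}

\subsection{Failure of the conjecture for general $k$}

\begin{proposition}\label{prop:all-k}
Let $k\geq2$ and $r\geq2k-1$. Then $(M_r)^{*k}_\Delta$ is not $(kr-k)$-connected. In particular, Conjecture~\ref{conj:bkm} fails for every $k\geq2$.
\end{proposition}

\begin{proof}
For $j=1,\dots,k-1$ let $C_j$ be the join of the $r-1$ zero-dimensional spheres with vertex sets $\{v_i^{2j},v_i^{2j+1}\}$, and let $D=\partial(W\cup\{v_1^1\})$ as before. These are pairwise vertex-disjoint subcomplexes of~$M_r$. Hence $C_1*\dots*C_{k-1}*D$ is a sphere in $(M_r)^{*k}_\Delta$, of dimension $(k-1)(r-1)+r-1=kr-k$. Take a facet of this sphere whose last row is the basis~$W$. Each of its other rows meets every~$E_i$, so it is a facet of $(M_r)^{*k}_\Delta$. Thus the sphere does not bound over~$\F_2$, and $H_{kr-k}((M_r)^{*k}_\Delta;\F_2)\neq0$. Since $kr-k\leq kr-2$ and the number $r$ of disjoint bases is arbitrarily large, $n_k$ does not exist.
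\end{proof}

\end{document}
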